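\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sl}{\mathsf{sl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Hom-Lie deformations of simple and Kac--Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $q$-deformed Witt algebra has no analogue in higher rank:
every Hom-Lie deformation of an indecomposable Kac--Moody algebra, or of a
central simple Lie algebra of characteristic zero containing a two-dimensional
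torus, is a Lie algebra twisted by an automorphism. We also determine all
Hom-Lie deformations of the Witt algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Hom-Lie algebras owe their existence to the $q$-analogues of the Witt and
Virasoro algebras, in which the derivative is replaced by a difference quotient.
The resulting brackets violate the Jacobi identity, and the paper \cite{hls}
singled out what remains of it. A \emph{Hom-Lie algebra} is a vector space with
a skew-symmetric multiplication $\mu$ and a linear map $\varphi$ such that
\begin{equation}\label{eq-hj}
\cyc \mu(\mu(x,y),\varphi(z)) = 0 ,
\end{equation}
the sum being taken over the cyclic permutations of $x,y,z$. We do not require
$\varphi$ to be a homomorphism; in the $q$-Witt algebra it is not. If $\mu$ is a
Lie bracket, $\varphi$ is called a \emph{Hom-Lie structure} on this Lie algebra.

Following \cite{ms}, a \emph{Hom-Lie deformation} of a Lie algebra $L$ is a
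solution of (\ref{eq-hj}) on $L[[t]]$ of the form
$$
\mu = [\,\cdot\,,\cdot\,] + t\mu_1 + t^2\mu_2 + \dots, \qquad
\varphi = \id + t\varphi_1 + t^2\varphi_2 + \dots
$$
Two deformations are \emph{equivalent} if they are conjugate by a map
$\id + t\chi_1 + \dots$. Some deformations come for free, by a construction
which is essentially due to Yau \cite{yau}. Take an ordinary Lie deformation
$\nu$ of $L$, an automorphism $\theta$ of $\nu$, and a Hom-Lie structure $\psi$
on $\nu$, both congruent to $\id$ modulo $t$. Then
$(\theta\circ\nu, \theta\circ\psi)$ is a Hom-Lie deformation, which we call a
\emph{twist}. The bracket of a twist contains nothing beyond Lie theory, so the
basic question is: which Lie algebras have Hom-Lie deformations other than
twists, and what are these deformations? In particular, can simple and
Kac--Moody algebras be $q$-deformed in the way the Witt algebra can?

The special case where the bracket is kept fixed amounts to a description of
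Hom-Lie structures. It was settled for complex semisimple Lie algebras in
\cite{xjl}, for graded simple Lie algebras of finite growth in \cite{xl}, and
for affine Kac--Moody algebras by Makhlouf and Zusmanovich \cite{mz}. Their
conjecture on finite-dimensional simple Lie algebras was recently proved in
\cite{szz}. The paper \cite{mz}, which ends with a question about deformations,
is our starting point. When the bracket is allowed to vary, the results known to
us concern $\Sl(2)$ (\cite{ls}, \cite{ms}, \cite{zhu}) and particular
deformations of the Witt and Virasoro algebras (\cite{hls}, \cite{elms}). The
cohomology theory of \cite{aem} presupposes that $\varphi$ is a homomorphism.

Here we show that in rank at least two there is nothing but twists. This holds
for all central simple Lie algebras of characteristic zero containing a
two-dimensional torus, with no restriction on dimension or growth
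(Theorem~\ref{th-simple}), and for the Kac--Moody algebras of all
indecomposable generalized Cartan matrices (Theorem~\ref{th-km}). For the Witt
algebra we find all deformations (Theorem~\ref{th-witt}). They form an explicit
family with functional parameters, which contains the $q$-Witt algebra and its
analogue built from the Askey--Wilson operator. As a consequence, exactly three
simple $\mathbb Z$-graded Lie algebras of finite growth have deformations other
than twists: the Witt algebra, the one-sided Witt algebra, and the algebra of
Hamiltonian vector fields on the plane.

The paper is organized as follows. In \S\ref{sec-def} we extract from
(\ref{eq-hj}) a linear equation on $2$-cocycles, and in \S\ref{sec-torus} we
solve it in the presence of a torus. This is applied to simple algebras in
\S\ref{sec-simple} and to Kac--Moody algebras in \S\ref{sec-km}. In
\S\ref{sec-witt} we treat the Witt algebras, whose deformation problem is
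obstructed. In \S\ref{sec-growth} we consider algebras of finite growth, show
that our hypotheses cannot be dropped, and indicate what remains open.

\section{Deformations and commuting cocycles}\label{sec-def}

The ground field $K$ has characteristic zero. Cochains on a Lie algebra $L$ are
alternating and take values in the adjoint module. We write $\dd$ for the
Chevalley--Eilenberg differential, and $x\cdot c$ for the standard left action
of $x\in L$ on a cochain $c$. If $c$ is a $2$-cocycle, then by Cartan's formula
\begin{equation}\label{eq-cartan}
x\cdot c = \dd\big(c(x,\cdot\,)\big).
\end{equation}

The bracket of a $p$-cochain $f$ and a $q$-cochain $g$ is the sum over shuffles
$$
[f,g](x_1,\dots,x_{p+q}) = \sum_\pi \operatorname{sgn}(\pi)\,
[f(x_{\pi(1)},\dots,x_{\pi(p)}),\, g(x_{\pi(p+1)},\dots,x_{\pi(p+q)})] .
$$
Both $\dd$ and the action of $L$ satisfy the Leibniz rule with respect to it.
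The multiplication in $L$, considered as a $2$-cochain, is denoted by $b$. It is
$L$-invariant, and $b = \dd(\id)$.

The linearization of (\ref{eq-hj}) at $(b,\id)$ is the map
$$
\ell(\beta,\psi) = -\dd\beta + [b,\psi],
$$
where $\beta$ is a $2$-cochain and $\psi\in\End(L)$. Thus, if two deformations
agree modulo $t^n$, the difference of their coefficients at $t^n$ lies in
$\Ker\ell$. Conjugation by $\id + t^n\chi$ adds $(\dd\chi,0)$ to the coefficient
at $t^n$ and does not change the lower ones. Note that
\begin{equation}\label{eq-dl}
\dd\,\ell(\beta,\psi) = [b,\dd\psi] .
\end{equation}

Let us call a $2$-cocycle $c$ \emph{commuting} if $[b,c]=0$, that is,
\begin{multline}\label{eq-comm}
[[x,y],c(z,w)] - [[x,z],c(y,w)] + [[x,w],c(y,z)] \\
+ [[y,z],c(x,w)] - [[y,w],c(x,z)] + [[z,w],c(x,y)] = 0 .
\end{multline}
Commuting cocycles form an $L$-module $\mathscr C(L)$ containing $b$. They
control deformations to all orders.

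\begin{proposition}\label{prop-red}
If $\mathscr C(L) = Kb$, then every Hom-Lie deformation of $L$ is a twist of the
form $(\theta\circ\nu,\lambda\theta)$ with $\lambda\in 1+tK[[t]]$.
\end{proposition}

\begin{proof}
For $2$-cochains $f,g$ put $(f*g)(x,y,z) = \cyc f(g(x,y),z)$. Given a
deformation $(\mu,\varphi)$, define $b_0 = \varphi^{-1}\circ\mu$ and
$b_{i+1}(x,y) = \varphi^{-1}b_i(\varphi x,\varphi y)$. Then (\ref{eq-hj}) means
that $b_1*b_0 = 0$, and conjugation by $\varphi$ gives $b_2*b_1=0$. Evaluate the
last equality at the triple $b_0(x,y),z,w$ and alternate over $x,y,z,w$. Two of
the three terms disappear because $b_1*b_0=0$, and we are left with
\begin{equation}\label{eq-alt}
\operatorname{Alt}\, b_2(b_1(z,w),b_0(x,y)) = 0 .
\end{equation}

Suppose that $b_1\equiv\lambda b_0 + t^nc \pmod{t^{n+1}}$ for some $n\ge1$,
$\lambda\in 1+tK[[t]]$, and a $2$-cochain $c$ on $L$; this is certainly so for
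$n=1$. Then $b_2\equiv\lambda b_1+t^nc$, and
$$
0 = b_2*b_1 \equiv \lambda^2\, b_1*b_0 + t^n(b*c + c*b) = -t^n\dd c
\pmod{t^{n+1}} .
$$
The alternation of $b_2(b_0(z,w),b_0(x,y))$ vanishes since $b_2$ is
skew-symmetric, so (\ref{eq-alt}) gives $[b,c]=0$. Hence $c\in Kb$, and after
correcting $\lambda$ we may pass from $n$ to $n+1$. In the limit
$b_1=\lambda b_0$. Therefore $b_0*b_0=0$, and $\theta=\lambda^{-1}\varphi$ is an
automorphism of the Lie bracket $\nu=\lambda b_0$.
\end{proof}

\section{Algebras with a torus}\label{sec-torus}

In this section $(L,T)$ is a pair of one of the following two kinds:
\begin{enumerate}[\upshape(a)]
\item $L$ is simple, and $T$ is a two-dimensional abelian subalgebra acting on
$L$ diagonalizably;
\item $K=\mathbb C$, $L=\g(A)$ is the Kac--Moody algebra, as defined in
\cite[\S1.3]{kac}, of an indecomposable generalized Cartan matrix $A$ of size at
least $2$, and $T=\h$ is its Cartan subalgebra.
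\end{enumerate}
Let $L=\bigoplus_{\alpha\in T^*}L_\alpha$ be the weight decomposition, $Z$ the
center, and $L'=[L,L]$. In both cases $L=T+L'$, $\dim T/(T\cap Z)\ge2$, the
algebra $L'$ is perfect and not locally nilpotent, and every ideal of $L$ either
contains $L'$ or lies in $Z$ (see \cite[Proposition 1.7]{kac}). For a given
$k\in T$ we denote by $L^i$ the eigenspace of $\ad k$ with eigenvalue $i$, and
put $L^\times=\bigoplus_{i\ne0}L^i$.

\begin{lemma}\label{lemma-prime}
\hfill
\begin{enumerate}[\upshape(i)]
\item If $k\notin Z$, then $L'=L^\times+[L^\times,L^\times]$, and the
centralizer of $L^\times$ is $Z$.
\item If $(\ad x)(\ad y)=0$, then $x\in Z$ or $y\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $L^\times+[L^\times,L^\times]$ is a noncentral ideal lying in
$L'$. Its centralizer is an ideal not containing $L'$.

(ii) Every nonzero ideal of $L/Z$ contains the image of $L'$, so $L/Z$ is prime
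and has no nonzero locally nilpotent ideals. By Grishkov's theorem
(\cite{grishkov}; see also \cite[Chapter 3]{fl}), in characteristic zero an
element $x$ with $(\ad x)^2=0$ generates a locally nilpotent ideal. Hence $L/Z$
has no nonzero elements of this kind. By the main theorem of \cite{ggl}, in a
prime Lie algebra without such elements one has $(\ad x)(\ad y)\ne0$ for all
nonzero $x,y$.
\end{proof}

A $2$-cochain has \emph{weight} $\sigma$ if it maps $L_\alpha\times L_\beta$ to
$L_{\alpha+\beta+\sigma}$ for all $\alpha,\beta$. Any cochain is the pointwise
finite sum of its weight components, and the components of a commuting cocycle
are commuting cocycles.

Let $c\in\mathscr C(L)$ have weight $\sigma\ne0$. Choose $h,k\in T$ with
$\sigma(h)=1$, $\sigma(k)=0$, and put
$$
P = c(h,\cdot\,),\quad m = c(h,k)\in L_\sigma,\quad
H=\ad h,\quad N=\ad k,\quad M=\ad m .
$$
By (\ref{eq-cartan}), $c=\dd P$, whence $c(k,\cdot\,)=M$. In particular, $c$
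vanishes on $\Ker\sigma\times\Ker\sigma$. So to prove that $c(T,T)=0$, it
suffices to prove that $m=0$ for one choice of $h$ and all $k$.

The identity (\ref{eq-comm}) for the quadruple $h$, $k$, $x\in L_\alpha$,
$y\in L_\beta$ reads
\begin{equation}\label{eq-main}
(\alpha(h)+1)[x,My] + (\beta(h)+1)[Mx,y] = \alpha(k)[x,Py]+\beta(k)[Px,y] .
\end{equation}
If $\alpha(k)=0$, this can be written as an equality of operators on $L$:
\begin{equation}\label{eq-op}
(\ad Px)N = (\alpha(h)+1)(\ad x)M + (\ad Mx)(H+1) .
\end{equation}
Taking $x=m$, we get
\begin{equation}\label{eq-square}
M^2 = (\ad m_2)N, \quad\text{where } m_2=\tfrac12Pm\in L_{2\sigma} .
\end{equation}
By Lemma \ref{lemma-prime}(ii), this implies that $m=0$ if $k\in Z$ or
$L_{2\sigma}=0$.

Finally, for $x\in L_\alpha$ the commuting cocycle $x\cdot c$ has weight
$\sigma+\alpha$, and
\begin{equation}\label{eq-shift}
(x\cdot c)(h,k) = \alpha(k)Px-(\alpha(h)+1)Mx .
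\end{equation}

\begin{lemma}\label{lemma-shift}
Suppose that $k\notin Z$, and $(x\cdot c)(h,k)=0$ for all $x\in L^\times$.
\begin{enumerate}[\upshape(i)]
\item If $\gamma(k)=0$ and $\gamma(h)\ne-2$, then $M(L'\cap L_\gamma)=0$.
\item If $m=0$, then $c$ takes values in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $L'\cap L_\gamma$ is spanned by brackets $[x,y]$ with
$x\in L_\alpha$, $y\in L_\beta$, $\alpha+\beta=\gamma$, and
$\alpha(k)=-\beta(k)\ne0$. Express $Px$ and $Py$ from (\ref{eq-shift}) and
substitute in (\ref{eq-main}). The result is $(\gamma(h)+2)M[x,y]=0$.

(ii) By (\ref{eq-shift}), $P(L^\times)=0$. By (\ref{eq-op}), $P(L^0)$ commutes
with $L^\times$. Hence $P(L)\subseteq Z$, and $c=\dd P=-P\circ b$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma-key}
If $\sigma$ does not vanish on $T\cap L'$, then $c(T,T)=0$.
\end{lemma}

\begin{proof}
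Take $h\in T\cap L'$, and suppose that $m\ne0$ for some $k$. Then $k\notin Z$,
and by Lemma \ref{lemma-prime}(i) the operator $\tau=MN^{-1}$ on $L^\times$ is
nonzero. It preserves each $L^i$, $i\ne0$, and on $L^\times$ we have
$[H,\tau]=\tau$ and $\ad m_2=\tau^2N$.

Let $i,j\ne0$. For an operator on $L^i\otimes L^j$, the subscripts $1$ and $2$
indicate the factor on which it acts. We write $R\equiv0$ if the composition of
$R$ with the bracket $L^i\otimes L^j\to L$ vanishes. Such operators form a right
ideal. Put $\Delta=\tau_1-\tau_2$. Applying (\ref{eq-square}) to $[L^i,L^j]$, we
get $(i\tau_1+j\tau_2)^2\equiv(i+j)(i\tau_1^2+j\tau_2^2)$, that is,
\begin{equation}\label{eq-delta}
\Delta^2\equiv0 .
\end{equation}

Since $h\in L'$, we may write $h=\sum_s[x_s,y_s]$, where $x_s\in L^{i_s}$ and
$y_s\in L^{-i_s}$ are weight vectors of opposite weights, and $i_s\ne0$. Put
$v=\sum_s[\tau x_s,y_s]\in L_\sigma$. As
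$\tau_1^2-\tau_2^2\equiv2\Delta\tau_1$, we have $[m_2,h]=2[m,v]$, that is,
$[v,m]=m_2$. Therefore $V=\ad v$ satisfies $[V,\tau]=\tau^2$, and (\ref{eq-op})
for $x=v$ gives
\begin{equation}\label{eq-pv}
\ad Pv = 2V\tau-\tau^2(H+1) = 2\tau V-\tau^2H+\tau^2
\quad\text{on } L^\times .
\end{equation}

Assume now that also $i+j\ne0$, and put $p=j/(i+j)$, $q=i/(i+j)$. Since $M$ is a
derivation, $\tau$ acts on $[L^i,L^j]$ through the operator
$\tau_0=q\tau_1+p\tau_2$. We have $\tau_1-\tau_0=p\Delta$ and
$\tau_2-\tau_0=-q\Delta$. The Leibniz rule for (\ref{eq-pv}) therefore takes the
form
\begin{equation}\label{eq-leib}
\Delta X+g\equiv0 ,
\end{equation}
where
$$
X = p\big(2V_1-(\tau_1+\tau_0)H_1\big)-q\big(2V_2-(\tau_2+\tau_0)H_2\big),
\qquad g=\tau_1^2+\tau_2^2-\tau_0^2 .
$$
As $[X,\tau_1]=p^2\tau_1\Delta$ and $[X,\tau_2]=q^2\tau_2\Delta$, the commutator
of $X$ with any polynomial $f$ in $\tau_1,\tau_2$ is a polynomial divisible by
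$\Delta$. So, multiplying (\ref{eq-leib}) on the right by $f$ and using
(\ref{eq-delta}), we get $\Delta fX+gf\equiv0$. For $f=\Delta$ this gives
$g\Delta\equiv0$, and then for $f=g$ it gives $g^2\equiv0$. Since $g-\tau_1^2$
is divisible by $\Delta$, we conclude that $\tau_1^4\equiv0$. In other words,
\begin{equation}\label{eq-four}
[\tau^4L^i,L^j]=0 \quad\text{whenever } i,\,j,\,i+j\ne0 .
\end{equation}

Suppose first that $\tau^4=0$, and let $r\ge1$ be the largest integer with
$\tau^r\ne0$. The element $w=V^{r-1}m\in L_{r\sigma}$ acts on $L^\times$ as
$(r-1)!\,\tau^rN$, so it is not central. But $(\ad w)^2$ vanishes on $T$ and on
$L^\times$, and also on each $[L^i,L^{-i}]$, $i\ne0$, because
$(\tau_1^r-\tau_2^r)^2\equiv0$. This contradicts Lemma~\ref{lemma-prime}.

Thus there is a nonzero $x\in\tau^4L^i$ for some $i\ne0$. Let $y\in L^j$, where
$j\ne0,\pm i$. By (\ref{eq-four}), $[x,L^l]=0$ for $l\notin\{0,-i\}$. In
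particular, $\ad x$ and $\ad y$ commute, and their product vanishes on $L^l$
unless both $l$ and $l+j$ belong to $\{0,-i\}$, which is impossible. By Lemma
\ref{lemma-prime}(ii), $y=0$. Hence $L=L^{-i}\oplus L^0\oplus L^i$.

Now for any weight vector $z\in L_\alpha\subseteq L^{\pm i}$ we have
$L_{2(\sigma+\alpha)}\subseteq L^{\pm2i}=0$. Apply the remark after
(\ref{eq-square}) to the cocycle $z\cdot c$ and a suitable basis of $Kh+Kk$. It
gives $(z\cdot c)(h,k)=0$. So Lemma \ref{lemma-shift}(i) applies, and
$m=-Mh=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-null}
$c(T,T)=0$ for any $\sigma\ne0$.
\end{lemma}

\begin{proof}
It remains to consider the case where $L=\g(A)$ and $\sigma$ is a root vanishing
on all simple coroots. Then $A$ is of affine type \cite[Theorem 4.3]{kac}, and
$\Ker\sigma=T\cap L'$. Let $k\in\Ker\sigma$ be noncentral. If $\alpha(k)\ne0$,
then $\sigma+\alpha$ does not vanish on $T\cap L'$, so the hypothesis of Lemma
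\ref{lemma-shift} holds by Lemma \ref{lemma-key}. Hence $[m,L_{-\sigma}]=0$. By
\cite[Theorem 2.2]{kac}, the bracket of $L_\sigma$ with $L_{-\sigma}$ is a
nondegenerate pairing, so $m=0$.
\end{proof}

\begin{proposition}\label{prop-comm}
For any $c\in\mathscr C(L)$ there is a homomorphism of $L$-modules
$\gamma:L'\to L/Z$ such that $c(x,y)+Z=\gamma([x,y])$ for all $x,y\in L$.
\end{proposition}

\begin{proof}
The kernel of any $\sigma\in T^*$ contains a noncentral element. So, by Lemmas
\ref{lemma-null} and \ref{lemma-shift}(ii), commuting cocycles of nonzero weight
take values in $Z$. This means that $T$ annihilates the quotient of
$\mathscr C(L)$ by the submodule of $Z$-valued cocycles. The ideal generated by
$T$ is $L$, so the cocycle $\bar c=c \bmod Z$ is $L$-invariant.

The rest is a standard argument on biderivations (cf.\ \cite{bz}). By
(\ref{eq-cartan}), each $\bar c(x,\cdot\,)$ is a derivation. Together with
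$y\cdot\bar c=0$, this gives $\bar c([x,y],z)=[\bar c(x,y),z]$. As the center of
$L/Z$ is zero, $\bar c$ factors through $b$.
\end{proof}

\section{Simple Lie algebras}\label{sec-simple}

By a \emph{torus} we mean an abelian subalgebra whose adjoint action becomes
diagonalizable over the algebraic closure $\overline K$.

\begin{theorem}\label{th-simple}
Let $L$ be a central simple Lie algebra of characteristic zero containing a
two-dimensional torus. Then every Hom-Lie deformation of $L$ is a twist
$(\theta\circ\nu,\lambda\theta)$, where $\nu$ is a Lie deformation of $L$,
$\theta$ is an automorphism of $\nu$, and $\lambda\in1+tK[[t]]$.
\end{theorem}

\begin{proof}
The algebra $L\otimes\overline K$ is central simple, and commuting cocycles
extend to it. By Proposition \ref{prop-comm}, $\mathscr C(L)=Kb$, so Proposition
\ref{prop-red} applies.
\end{proof}

In particular, after rescaling, the map $\varphi$ is automatically a
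homomorphism. The theorem covers all finite-dimensional central simple Lie
algebras of dimension greater than $3$, and the Lie algebras of Cartan type
$W_n$ ($n\ge2$), $S_n$ ($n\ge3$), $H_{2n}$ ($n\ge2$), and $K_{2n+1}$ ($n\ge1$).

\section{Kac--Moody algebras}\label{sec-km}

Let $\g=\g(A)$ be as in \S\ref{sec-torus}, with generators $e_i,f_i$, simple
roots $\alpha_i$, simple coroots $h_i$, and center $Z\subseteq\g'$. The matrix
$A=(a_{ij})$ is not assumed symmetrizable. Denote by $\Omega$ the space of
skew-symmetric bilinear maps $\g/\g'\times\g/\g'\to Z$. It vanishes if $A$ has
corank at most $1$, in particular in the finite and affine cases. For any
$\omega\in\Omega$, the map $b+\omega$ is a Lie bracket for which $Z$ is central.

We need two facts on the ordinary cohomology of $\g$. We claim no novelty for
them, but include proofs to cover all matrices $A$.

\begin{lemma}\label{lemma-coh}
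\hfill
\begin{enumerate}[\upshape(i)]
\item Every derivation $D:\g\to\g/Z$ is inner.
\item Every $2$-cocycle $c$ on $\g$ is cohomologous to an element of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting an inner derivation, we may assume that $D(\h)\subseteq\h/Z$.
Applying $D$ to $[h,x]=\alpha(h)x$, we see that $D$ preserves root spaces and
vanishes on $\h$. Hence $De_i=\lambda_ie_i$ and $Df_i=-\lambda_if_i$. So
$D=\ad h$ for any $h\in\h$ with $\alpha_i(h)=\lambda_i$.

(ii) By (\ref{eq-cartan}), the components of $c$ of nonzero weight are
coboundaries. The sum of the corresponding $1$-cochains is pointwise finite,
since $c(\h,x)$ is finite-dimensional for each $x$. So we may assume that $c$
has weight zero. Then $c(h,\cdot\,)$ is a derivation for $h\in\h$, and by (i) it
coincides with $\ad\chi(h)$ modulo $Z$ for some linear map $\chi:\h\to\h$.
Extend $\chi$ by zero to the root spaces and subtract $\dd\chi$ from $c$. We get
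$c(\h,\g')=0$ and $c(\h,\h)\subseteq Z$, and after subtracting an element of
$\Omega$, $c(\h,\g)=0$.

Consider the Lie algebra $E=\g\oplus\varepsilon\g$, $\varepsilon^2=0$, with the
bracket $b+\varepsilon c$. It is graded by the root lattice, and
$[e_i,f_j]=\delta_{ij}(h_i+\varepsilon k_i)$ with $k_i\in\h$. Multiplying $f_i$
by an element of $1+\varepsilon\mathbb C$, we may assume that $\alpha_i(k_i)=0$.
Then $e_i,f_i$ generate a copy of $\Sl(2)$, which acts on $E$ locally finitely
because root strings are finite. So $h_i+\varepsilon k_i$ acts semisimply, and
the equality $[h_i+\varepsilon k_i,e_j]=(a_{ij}+\varepsilon\alpha_j(k_i))e_j$
shows that $k_i\in Z$.

Choose a linear map $\eta:\h\to Z$ with $\eta(h_i)=k_i$. The elements $e_i$,
$f_i$, and $h+\varepsilon\eta(h)$ satisfy the defining relations of the
auxiliary algebra $\tilde\g(A)$ of \cite[\S1.2]{kac}. The resulting homomorphism
$\tilde\g(A)\to E$ maps the kernel of $\tilde\g(A)\to\g$ onto $\varepsilon I$,
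where $I$ is an ideal of $\g$ with $I\cap\h=0$. Hence $I=0$, the extension $E$
splits, and $c$ is a coboundary.
\end{proof}

\begin{theorem}\label{th-km}
Every Hom-Lie deformation of $\g$ is equivalent to a twist
$$
(\theta\circ\nu,\ \lambda\theta+\zeta),\qquad
\nu=b+\omega,\qquad\theta=\exp\nu(x,\cdot\,),
$$
where $\omega\in t\,\Omega[[t]]$, $x\in t\g[[t]]$,
$\lambda\in1+t\mathbb C[[t]]$, and $\zeta\in t\Hom(\g,Z)[[t]]$.
\end{theorem}

\begin{proof}
Let $\ell(\beta,\psi)=0$. By (\ref{eq-dl}), $\dd\psi$ is a commuting cocycle.
The corresponding map $\gamma$ of Proposition \ref{prop-comm} multiplies $e_1$
by some scalar $\lambda$. The kernel of $\gamma-\lambda$ is then a noncentral
ideal, so $\gamma=\lambda$. Hence $\psi-\lambda\id$ is a derivation modulo $Z$,
and by Lemma \ref{lemma-coh}(i), $\psi=\lambda\id+\ad x+\zeta$ with $x\in\g$ and
$\zeta\in\Hom(\g,Z)$. The pair $(\ad x\circ b,\psi)$ is tangent to a twist, so
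it lies in $\Ker\ell$. Therefore $\beta-\ad x\circ b$ is a cocycle, and by Lemma
\ref{lemma-coh}(ii),
\begin{equation}\label{eq-ker}
(\beta,\psi)=(\ad x\circ b+\omega+\dd\chi,\ \lambda\id+\ad x+\zeta),
\qquad\omega\in\Omega .
\end{equation}

Suppose that a given deformation agrees modulo $t^n$ with one of those listed in
the theorem. The difference of the coefficients at $t^n$ has the form
(\ref{eq-ker}). We remove it by adding multiples of $t^n$ to the four parameters
and conjugating the given deformation by $\id-t^n\chi$. This process converges
$t$-adically.
\end{proof}

The remaining indecomposable Kac--Moody algebra is $\Sl(2)$. By
\cite[Proposition 1]{mz}, Hom-Lie structures on it form the sum of the
irreducible modules of dimensions $5$ and $1$, which is complementary to the
inner derivations in $\End(\Sl(2))$. Since every $2$-cocycle is a coboundary,
the same induction shows that all Hom-Lie deformations of $\Sl(2)$ are twists as
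well.

\section{Witt algebras}\label{sec-witt}

In this section $A$ is $K[x,x^{-1}]$ or $K[x]$, and $W$ is the space $A$ with
the bracket $[f,g]=fg'-f'g$, that is, the Witt algebra or the one-sided Witt
algebra $W_1$. We write $\partial$ for $\dd/\dd x$.

We first construct a family of deformations. The idea of building a bracket from
endomorphisms of a commutative algebra comes from \cite{hls} and \cite{elms};
here the endomorphisms exist only on a quadratic extension. Fix $u\in tA[[t]]$,
and let
$$
B=A[[t]]\oplus sA[[t]],\qquad s^2=u .
$$
Let $D$ be the derivation of $B$ given by $Df=sf'$ for $f\in A[[t]]$ and
$Ds=u'/2$. Since $D^2B\subseteq tB$, the automorphism $\sigma=\exp D$ is well
defined. Let $\pi:B\to A[[t]]$ be the coefficient of $s$. For $e\in1+tA[[t]]$
put
$$
\{f,g\}_u=\pi\big(\sigma^{-1}(f)\,\sigma(g)\big),\qquad
\varphi_{u,e}(f)=\pi\big(\sigma^{-1}(se)\,\sigma(f)\big).
$$
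The operator $D^2$ acts on $A[[t]]$ as $Q_u=u\partial^2+\frac12u'\partial$, so
that
\begin{equation}\label{eq-cs}
\{f,g\}_u=C(f)S(g)-S(f)C(g),\qquad
C=\sum_{n\ge0}\frac{Q_u^n}{(2n)!},\quad
S=\sum_{n\ge0}\frac{\partial Q_u^n}{(2n+1)!} .
\end{equation}
For $u=0$ we get the bracket of $W$ and the multiplication by $e$.

Further, let $\vartheta=\exp(v\partial)$, where $v\in tA[[t]]$; this is an
automorphism of the commutative algebra $A[[t]]$. We have
$\vartheta^{-1}\partial\vartheta=\kappa\partial$ for some $\kappa\in1+tA[[t]]$,
and hence
\begin{equation}\label{eq-conj}
\vartheta^{-1}Q_u\vartheta=Q_{\tilde u},\qquad
\vartheta^{-1}\{\vartheta f,\vartheta g\}_u=\kappa\{f,g\}_{\tilde u},
\qquad\text{where }\tilde u=\kappa^2\vartheta^{-1}(u).
\end{equation}
Thus $\tilde u=u$ if and only if $v\partial$ commutes with $Q_u$, that is,
\begin{equation}\label{eq-uv}
vu'=2v'u .
\end{equation}

\begin{proposition}\label{prop-fam}
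If \textup{(\ref{eq-uv})} holds, then
$W(u,v,e)=\big(\vartheta\circ\{\cdot\,,\cdot\}_u,\ \vartheta\circ\varphi_{u,e}\big)$
is a Hom-Lie deformation of $W$.
\end{proposition}

\begin{proof}
By (\ref{eq-conj}), we may assume that $v=0$. The case $u=0$ is immediate. If
$u\ne0$, then $s$ is not a zero divisor, and we compute in the total ring of
fractions of $B$. Write $f_i=\sigma^i(f)$, $w=1/(2s)$, and $z=se$. The
involution $s\mapsto-s$ interchanges $\sigma$ and $\sigma^{-1}$, so
$$
\{f,g\}_u=w(f_{-1}g_1-f_1g_{-1}),\qquad
\varphi_{u,e}(h)=w(z_{-1}h_1+z_1h_{-1}).
$$
Consequently, $\{\{f,g\}_u,\varphi_{u,e}(h)\}_u$ is the product of $w_{-1}ww_1$
and
$$
(f_{-2}g-fg_{-2})(zh_2+z_2h)-(fg_2-f_2g)(z_{-2}h+zh_{-2}).
$$
After cyclic summation, the coefficients of $z_2$ and $z_{-2}$ become
determinants with two equal rows. The coefficient of $z$ becomes the difference
of two determinants which differ by a cyclic permutation of rows.
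\end{proof}

For example, let $q=\exp t$ and $e=1$. If $u=t^2x^2$ and $v=tx$, then in the
basis $L_n=x^{n+1}$ the bracket of $L_m$ and $L_n$ is
$(q^{2n}-q^{2m})L_{m+n}$, and $\varphi(L_n)=(1+q^{2n})L_n$, up to constant
factors. This is the $q$-Witt algebra of \cite{hls}, with parameter $q^2$. If
$u=t^2(x^2-1)$ and $v=0$, then in the coordinate $y$ given by $x=(y+y^{-1})/2$
we have $\sigma(y)=qy$. In this case $S$ is proportional to the Askey--Wilson
divided difference operator, and $C$ is the accompanying averaging operator.

To show that there are no other deformations, we start with the map $\ell$.
Cochains on $W$ form an algebra under the exterior product. Let $\xi^{(n)}$ be
the $1$-cochain $f\mapsto f^{(n)}$, and for any cochain $F$ write
$F'=\partial\circ F$. Then $[F,G]=FG'-F'G$ and $b=\xi\xi'$. The \emph{order} of
a multidifferential operator is the largest total number of derivatives in its
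terms. If it has $r$ arguments and order $d$, we call $d-r+1$ its \emph{excess}.
The excess of a composition is at most the sum of the excesses, and $b$ has
excess $0$. When we bound the excess of a cochain, we assert in particular that
it is a multidifferential operator.

\begin{lemma}\label{lemma-lin}
\hfill
\begin{enumerate}[\upshape(i)]
\item Every $2$-cocycle on $W$ is a coboundary.
\item If $\ell(\beta,\psi)$ has excess at most $j$, where $j\ge2$, then so do
$\psi$ and $\beta-\dd\chi$ for some $\chi\in\End(W)$.
\item Every Hom-Lie structure on $W$ is the multiplication by an element of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $K[x,x^{-1}]$ this is proved in \cite{fial} and \cite{schl}. Next, on
multidifferential cochains $\dd F=\nabla F-\xi'F$, where $\nabla$ is the odd
derivation given by
$$
\nabla f=f'\xi\quad(f\in A),\qquad
\nabla\xi^{(n)}=-\sum_{i=1}^n\binom ni\xi^{(i)}\xi^{(n+1-i)} .
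$$
Let $\iota$ be the odd derivation $\partial/\partial\xi'$. Then
$\nabla\iota+\iota\nabla$ vanishes on $A$ and on $\xi$, and multiplies
$\xi^{(n)}$ by $1-n$ for $n\ge1$. So $\dd\iota+\iota\dd$ multiplies every
monomial by a negative integer. It follows that a cocycle of excess at most $j$
is the coboundary of a cochain of excess at most $j$. On $K[x]$ every cochain is
a possibly infinite sum of monomials, so the same homotopy proves (i) for $W_1$.

(ii) Put $\gamma=\psi\circ b$. Then $\dd\psi=\xi\psi'-\xi'\psi-\gamma$, whence
\begin{equation}\label{eq-e}
[b,\dd\psi]=-2\xi\xi'\xi''\psi-\xi\xi'\gamma'+\xi\xi''\gamma .
\end{equation}
By (\ref{eq-dl}), this cochain has order less than $r=j+4$. Let $x_0\in K$ be
nonzero, and $y=x-x_0$. Evaluate (\ref{eq-e}) at the quadruple
$1,y^2,y^rf,y^rg$ and take the value at $x_0$. We find that $\psi(y^{2r}[f,g])$
vanishes at $x_0$. Since $W$ is perfect, all elements of $\psi(y^{2r}A)$ vanish
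at $x_0$. As $x_0$ is arbitrary, the $2r$-fold commutator of $\psi$ with the
multiplication by $x$ is zero. So $\psi$ is a differential operator.

If $\psi$ has order $n\ge3$ and leading coefficient $f$, then the coefficient of
$\xi\xi'\xi''\xi^{(n)}$ in (\ref{eq-e}) is $-\binom{n+1}2f\ne0$. Hence the order
of $\psi$ is at most $j$. Now the cocycle $\dd\beta=[b,\psi]-\ell(\beta,\psi)$
has excess at most $j$, and the assertion on $\beta$ follows from the homotopy
above and (i).

(iii) (Cf.\ \cite{xl}.) By (ii), $\psi=f_0\xi+f_1\xi'+f_2\xi''$, and
$[b,\psi]=(2f_1+f_2')\xi\xi'\xi''+f_2\xi\xi'\xi'''$.
\end{proof}

Varying $u$, $v$, or $e$ separately at the point $(0,0,1)$, we get elements
$(\beta,\psi)$ of $\Ker\ell$ in which $\psi$ has order $2$, $1$, or $0$,
respectively, and an arbitrary leading coefficient. By Lemma \ref{lemma-lin},
together with the pairs $(\dd\chi,0)$ they span $\Ker\ell$. The condition
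(\ref{eq-uv}) is invisible at this level. It will come from the following lemma.

\begin{lemma}\label{lemma-obs}
Let $P(k)=k\coth k-1$. Over a field of characteristic zero there are no formal
power series $\Gamma(k,l)=\Gamma(l,k)$ and $G(k)$ such that
\begin{multline}\label{eq-fe}
\cyc\sinh(m-k-l)\sinh(l-k)\cosh m \\
\times\big(P(m-k-l)+\Gamma(k+l,m)+\Gamma(k,l)+G(m)\big)=0 .
\end{multline}
\end{lemma}

\begin{proof}
Put $m=0$ and divide by $\sinh(l-k)\cosh k\cosh l$. With $a(k)=\Gamma(k,0)$ and
$\tau=\tanh$, we get
\begin{multline*}
(\tau(k)+\tau(l))\big(P(k+l)-P(k-l)+a(k+l)+G(0)\big) \\
=\tau(l)\big(a(l)+G(k)\big)+\tau(k)\big(a(k)+G(l)\big).
\end{multline*}
The constant terms of $a$ and $G$ cancel out, and we may replace $a$ and $G$ by
their even parts. So let $a=a_2k^2+\dots$ and $G=g_2k^2+\dots$ be even, and put
$y=2P'+a'$. The coefficients at $l$, $l^2$, $l^3$ give
$$
G-a=\tau y,\qquad y=\tau\big(g_2-\tfrac12a''\big),\qquad
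\tau P'''+\tfrac12\tau a'''+\tfrac32a''+G-a=3a_2 .
$$
Since $\tau'=1-\tau^2$, differentiation of the second equality yields
$\frac12\tau a'''+\frac32a''+\tau y=g_2-2P''$. Hence $\tau P'''-2P''$ is a
constant. But $P=\frac13k^2-\frac1{45}k^4+\frac2{945}k^6-\dots$, so
$\tau P'''-2P''=-\frac43+\frac{32}{105}k^4+\dots$
\end{proof}

\begin{theorem}\label{th-witt}
Every Hom-Lie deformation of $W$ is equivalent to $W(u,v,e)$ for some
$u,v\in tA[[t]]$ and $e\in1+tA[[t]]$ with $vu'=2v'u$. The deformation $W(u,v,e)$
is a twist if and only if $u=0$.
\end{theorem}

\begin{proof}
Let $\mathscr V$ be the space of all pairs $(\beta,\psi)$, and $\mathscr V_j$
the subspace of pairs of excess at most $j$. Choose an increasing sequence of
complements to $\Ker\ell\cap\mathscr V_j$ in $\mathscr V_j$, and extend its
union to a complement $\mathscr N$ to $\Ker\ell$ in $\mathscr V$. By Lemma
\ref{lemma-lin}(ii), for $j\ge2$ we have:
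\begin{equation}\label{eq-n}
\text{if $\eta\in\mathscr N$ and $\ell(\eta)$ has excess at most $j$, then
$\eta\in\mathscr V_j$.}
\end{equation}

Using the description of $\Ker\ell$ at each power of $t$ in turn, we bring a
given deformation to the form
$$
\mu=\vartheta\circ(\{\cdot\,,\cdot\}_u+\beta),\qquad
\varphi=\vartheta\circ(\varphi_{u,e}+\psi),\qquad
(\beta,\psi)=\sum_{i\ge1}t^i\eta_i,\quad\eta_i\in\mathscr N ,
$$
where, so far, $u$ and $v$ are not subject to (\ref{eq-uv}). Put
$\rho=\{\cdot\,,\cdot\}_{\tilde u}-\{\cdot\,,\cdot\}_u$ and
$\tilde\beta(f,g)=\kappa^{-1}\vartheta^{-1}\beta(\vartheta f,\vartheta g)$. By
(\ref{eq-conj}), the identity (\ref{eq-hj}) becomes
\begin{equation}\label{eq-full}
\cyc\big(\{\cdot\,,\cdot\}_u+\rho+\tilde\beta\big)
\big(\{f,g\}_u+\beta(f,g),\ \varphi_{u,e}(h)+\psi(h)\big)=0 .
\end{equation}
The part of this sum not involving $\rho,\beta,\tilde\beta,\psi$ vanishes by
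Proposition \ref{prop-fam}. If $\tilde u=u$, then $\rho=0$, and the first
nonzero $\eta_i$ would lie in $\Ker\ell\cap\mathscr N=0$. So in this case our
deformation is $W(u,v,e)$.

Suppose that $\tilde u\ne u$. Then $u=t^pu_0+\dots$ and
$\tilde u-u=t^nr+\dots$, where $u_0,r\in A$ are nonzero and $n>p\ge1$. For
$w\ge0$, let $\mathscr F_w$ consist of the series $\sum t^iF_i$ of
multidifferential operators in which $F_i$ has excess at most $(2i-w)/p$. To
define the \emph{symbol} of such a series, keep in each $F_i$ only the terms of
excess exactly $(2i-w)/p$, replace the differentiations of the successive
arguments by variables $k,l,m$, and sum over $i$. The symbol is a formal power
series with coefficients in $A$. Under composition the indices $w$ add up, and
symbols behave as for operators with constant coefficients, because a derivative
falling on a coefficient lowers the excess.

The terms of degree $j$ in $u$ in $\{\cdot\,,\cdot\}_u$ and $\varphi_{u,e}$ have
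excess at most $2j$, with equality only if $u$ and $e$ are not differentiated.
Hence both series lie in $\mathscr F_0$, and their symbols are
\begin{equation}\label{eq-symb}
c(k,l)=\varepsilon^{-1}\sinh\varepsilon(l-k)\quad\text{and}\quad
\cosh\varepsilon k,\qquad\text{where }\varepsilon^2=u_0 .
\end{equation}
Likewise, $\rho$ is divisible by $t^n$ and lies in $\mathscr F_w$ for
$w=2(n-p)>0$. Its symbol is
$$
r\,\frac{\partial c}{\partial u_0}=\frac r{2u_0}\,c(k,l)\,P(\varepsilon(l-k)).
$$

We claim that $\beta$ and $\psi$ are also divisible by $t^n$ and lie in
$\mathscr F_w$. Suppose this holds for their truncations below $t^i$. The
passage from $\beta$ to $\tilde\beta$ does not raise the order. So, after
substituting the truncations, the left-hand side of (\ref{eq-full}) is divisible
by $t^n$ and lies in $\mathscr F_w$. Its coefficient at $t^i$ is
$-\ell(\eta_i)$. For $i<n$ we get $\eta_i=0$. For $i\ge n$ we have
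$(2i-w)/p\ge2$, and (\ref{eq-n}) gives the required bound for $\eta_i$. This
proves the claim.

The series $\beta$ and $\tilde\beta$ have the same symbol in $\mathscr F_w$,
which is skew-symmetric. Over the field $K(x)(\varepsilon)$, we can therefore
write the symbols of $\beta$ and $\psi$ as
$$
\frac r{2u_0}\,c(k,l)\,\Gamma(\varepsilon k,\varepsilon l)\quad\text{and}\quad
\frac r{2u_0}\,(\cosh\varepsilon k)\,G(\varepsilon k),
$$
with $\Gamma$ symmetric. Take the symbol of (\ref{eq-full}) in $\mathscr F_w$.
The terms involving two or more of $\rho,\beta,\tilde\beta,\psi$ lie in
$\mathscr F_{2w}$ and do not contribute. After rescaling the variables by
$\varepsilon$, the remaining terms give (\ref{eq-fe}). This contradicts Lemma
\ref{lemma-obs}, and the first assertion is proved.

Let $u=0$. The map $\theta(f)=\vartheta(f)/\vartheta(x)'$ is an automorphism of
$W[[t]]$. The equation $\vartheta(g)^2/g=1/\vartheta(x)'$ can be solved for
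$g\in1+tA[[t]]$ term by term, and conjugation by the multiplication by $g$ turns
$\vartheta\circ b$ into $\theta\circ b$. So $W(0,v,e)$ is a twist.

Conversely, by Lemma \ref{lemma-lin}(i),(iii), any twist is equivalent to
$(\theta\circ b,\theta\circ e)$ with $e\in1+tA[[t]]$. For such a pair,
$\varphi^{-1}\circ\mu=e^{-1}b$ is a Lie bracket. If $u\ne0$, then by
(\ref{eq-symb}) the Jacobi sum of $\varphi^{-1}\circ\mu$ for $W(u,v,e)$ lies in
$\mathscr F_0$ and, up to rescaling, has the symbol
$$
\frac1{\cosh(k+l+m)}\cyc\frac{\sinh(m-k-l)\sinh(l-k)}{\cosh(k+l)} .
$$
At $m=0$ the cyclic sum equals $\sinh(l-k)(\tanh k+\tanh l-\tanh(k+l))\ne0$. So
$W(u,v,e)$ is not a twist.
\end{proof}

\section{Algebras of finite growth, and further questions}\label{sec-growth}

The Witt algebras are not the only reason why a two-dimensional torus is needed
in Theorem \ref{th-simple}. Let $H_2=K[x,y]/K$ with the Poisson bracket
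$b(f,g)=f_xg_y-f_yg_x$, and let $\vartheta=\exp(tX)$ for a polynomial vector
field $X$. Then $b(\vartheta f,\vartheta g)$ is the product of
$\vartheta b(f,g)$ and the Jacobian of $\vartheta$. Hence
$(\vartheta\circ b,\vartheta)$ satisfies (\ref{eq-hj}) on $K[x,y][[t]]$, and it
descends to a Hom-Lie deformation of $H_2$.

In any twist, $\varphi_1$ is the sum of a derivation and a Hom-Lie structure.
As is well known, the derivations of $H_2$ are the vector fields of constant
divergence. On the other hand, a nonzero vector field $Y$ is not a Hom-Lie
structure. Indeed, the principal symbol of $[b,Y]$ at the covectors
$k,\lambda k,m$ equals $(\lambda^2-\lambda)\det(k,m)^2\,k(Y)$, so this operator
takes nonconstant values. Thus for $X=x^2\partial/\partial x$ our deformation is
not a twist.

\begin{corollary}
A simple complex $\mathbb Z$-graded Lie algebra of finite growth has a Hom-Lie
deformation which is not a twist if and only if it is isomorphic to the Witt
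algebra, to $W_1$, or to $H_2$.
\end{corollary}

\begin{proof}
By Mathieu's classification \cite{mathieu}, such an algebra is
finite-dimensional, of Cartan type, or the Witt algebra. (The loop algebras in
his list are graded simple but not simple.) Its centroid is a field of at most
countable dimension over $\mathbb C$, hence $\mathbb C$. So Theorem
\ref{th-simple} applies to all these algebras except $\Sl(2)$, which was treated
at the end of \S\ref{sec-km}, and the three in the statement. For these, use
Theorem \ref{th-witt} and the example above.
\end{proof}

Theorem \ref{th-km} fails for an affine algebra taken modulo its center. Let
$\mathfrak s$ be a finite-dimensional simple complex Lie algebra,
$A=\mathbb C[x,x^{-1}]$, $\delta=x\partial$, and
$L=(\mathfrak s\otimes A)\oplus\mathbb C\delta$. For
$\vartheta=\exp(tx^2\partial)$ we have $\delta\vartheta=a\vartheta\delta$ with
$a=(1-tx)^{-1}$. It follows at once that the formulas
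\begin{gather*}
\mu(y\otimes f,z\otimes g)=[y,z]\otimes\vartheta(fg),\qquad
\mu(\delta,y\otimes f)=y\otimes\vartheta(\delta f),\\
\varphi(y\otimes f)=y\otimes a\vartheta(f),\qquad\varphi(\delta)=\delta
\end{gather*}
define a Hom-Lie deformation of $L$. It is not a twist: Hom-Lie structures on
$L$ are scalar by \cite[Proposition 2]{mz}, while $\varphi_1$ acts on $A$ as
$x+x^2\partial$, which is not the sum of a scalar and a derivation. It is thus
the central extension, used in Lemma \ref{lemma-null}, that makes affine
Kac--Moody algebras rigid.

Several cases remain open. We have not determined all Hom-Lie deformations of
$H_2$, where the example above may interact with the Moyal deformation, nor
which of the algebras $W(u,v,e)$ extend to deformations of the Virasoro algebra.
We do not know which simple Lie algebras without a two-dimensional torus satisfy
$\mathscr C(L)=Kb$. Finally, it would be interesting to have a modular version
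of Theorem \ref{th-simple} extending \cite{szz}. Our proof does not apply there,
since Lemma \ref{lemma-prime}(ii) fails for modular Lie algebras of Cartan type.

\end{document}
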